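\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{coralpha}[theoremalpha]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{notations}{Notations}
\theoremstyle{remark}
\newtheorem{rmk}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\oo}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\tg}{\mathfrak t}
\newcommand{\cg}{\mathfrak c}
\newcommand{\AG}{\mathbb A}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbC}{\mathbb C}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\N}{\mathcal N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\BG}{\mathbf{Bun}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\irr}{\mathrm{irr}}
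\newcommand{\op}[1]{\operatorname{#1}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\im}{im}

\begin{document}
\title[Isomorphisms of moduli of principal bundles]{Isomorphisms of moduli spaces and moduli stacks of principal bundles with reductive structure group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the isomorphisms between moduli spaces of semistable principal bundles over complex curves of genus at least $3$. The structure groups are arbitrary non-abelian connected reductive groups, and the bundles may be twisted. We solve the same problem for the moduli stacks of all bundles. It follows that the moduli stack determines the structure group. The moduli space does so on a very general curve, but not on every curve. The proofs are based on the critical locus of the Hitchin fibration.
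\end{abstract}
\maketitle

\section*{Introduction}
Let $C$ be a connected smooth complex projective curve of genus $g\geq3$ and let $G$ be a non-abelian connected reductive group. When $G$ is almost-simple and $g\geq4$, Fringuelli \cite{Fr} proved that the automorphisms of a component of the moduli space of semistable $G$-bundles come from the curve, from the group and from the bundles under its center. He asked what happens in four other situations: general reductive groups, twisted moduli spaces, parahoric bundles and the stack $\BG_G$ of all bundles. We answer the first, second and fourth questions. We also let the curve and the group differ on the two sides of the isomorphism.

We first set up a notation covering the ordinary and the twisted spaces. Write $G^{\ad}=\prod_{i\in I}G_i$ as a product of simple groups, with universal cover $\widetilde G=\prod_i\widetilde G_i$. Let $\mu=\prod_i\mu_i$ and $Z$ be the centers of $\widetilde G$ and $G$, and let $\iota:\mu\to Z$ be the natural map. Then
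\begin{equation}\label{E:group}
G=(\widetilde G\times Z)/\mu.
\end{equation}
Given $\delta=(\delta_i)\in\pi_1(G^{\ad})$, choose a $G^{\ad}$-bundle $P$ of topological type $\delta$. We denote by $\X=\X(C,G,\delta)$ the neutral component of the stack of torsors under the group scheme $P\times^{G^{\ad}}G$, and by $X=X(C,G,\delta)$ the moduli space of its semistable points. If $\delta$ is the image of $\hat\delta\in\pi_1(G)$, then $\X$ is the component $\BG_G^{\hat\delta}$. Otherwise we obtain the twisted spaces. For example, $X(C,\op{SL}_n,\delta)$ parametrizes vector bundles with a fixed determinant of degree $\delta$.

Set $N=X(C,\widetilde G,\delta)$ and $\Gamma=H^1(C,\mu)$. Let $H$ be the group of $Z$-bundles of degree zero; it is a proper algebraic group whose neutral component is a power of the Jacobian $J$. The map $\iota$ induces $u:\Gamma\to H$, and
\[
X=N\times^\Gamma H,\qquad [\gamma E,z]=[E,z+u(\gamma)].
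\]
Consider a second triple $(C',G',\delta')$, whose objects are marked by a prime. Isomorphisms $X\to X'$ can be built from three ingredients.
\begin{enumerate}[(a)]
\item A \emph{tautological datum} $\psi$. It consists of a bijection $w:I\to I'$ and, for each $i$, an isomorphism $\sigma_i:C\to C'$ and an isomorphism $\rho_i:G_i\to G'_{w(i)}$ sending $\delta_i$ to $\delta'_{w(i)}$. The $\rho_i$ are taken up to inner automorphisms. The datum induces $\rho:\mu\to\mu'$ and $\psi_*:\Gamma\to\Gamma'$. It also induces a $\psi_*$-equivariant isomorphism $\widetilde\psi:N\to N'$, defined up to $\Gamma'$, and we fix a choice of it.
\item An isomorphism of algebraic groups $\alpha:H\to H'$. We call $(\psi,\alpha)$ a \emph{compatible pair} if $\alpha\circ u=u'\circ\psi_*$.
\item A translation by an element $t\in H'$.
\end{enumerate}
The $\sigma_i$ may differ from one another, and $\alpha$ need not come from the curve or from the group. Our main result says that there are no other isomorphisms. An open subset is called \emph{big} if its complement has codimension at least two.

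\begin{theoremalpha}[= Theorem \ref{T:spaces}]\label{T:A}
Every isomorphism between big open subsets of $X$ and $X'$ extends to an isomorphism $X\to X'$. It has the form
\begin{equation}\label{E:form}
[E,z]\longmapsto[\widetilde\psi(E),\alpha(z)+t]
\end{equation}
for a unique compatible pair $(\psi,\alpha)$ and a unique $t\in H'$. Conversely, every map \eqref{E:form} is an isomorphism.
\end{theoremalpha}

We write $\Out(G,\delta)$ for the stabilizer of $\delta$ in $\Out(G)$.

\begin{coralpha}[see Section \ref{S:explicit}]\label{C:B}
The group $H$ is normal in $\Aut(X)$, and the quotient is the group of compatible pairs. If $\Aut(C)=\{1\}$ and $\op{End}(J)=\bbZ$, this quotient is $\Out(G,\delta)$. On an arbitrary curve we have, for instance, the following table, where $n\geq3$.
\[
{\small\renewcommand{\arraystretch}{1.3}
\begin{array}{|l|l|l|l|}\hline
G&\delta&H&\Aut(X)/H\\\hline
\text{almost-simple}&\text{any}&H^1(C,Z)&\Aut(C)\times\Out(G,\delta)\\
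\op{SL}_n\times\op{SL}_n&0&J[n]^2&(\Aut(C)\times\{\pm1\})^2\rtimes S_2\\
\op{SO}_4&0&J[2]&\{(\sigma_1,\sigma_2)\mid\sigma_{1*}=\sigma_{2*}\text{ on }J[2]\}\rtimes S_2\\
\op{GL}_n&\text{any}&J&\{(\sigma,\epsilon,\alpha)\mid\epsilon=\pm1,\ \epsilon\delta=\delta,\ \alpha=\epsilon\sigma_*\text{ on }J[n]\}\\\hline
\end{array}}
\]
\end{coralpha}

The stack has further symmetries, because the universal bundle can be twisted by a $Z$-torsor over the stack itself. Let $\X^{\rig}$ be the rigidification of $\X$ by $Z$. Fix $x\in C$ and let $\Q\to\X^{\rig}$ be the $\mu$-gerbe of liftings to $\widetilde G$ of the fiber at $x$ of the universal $G^{\ad}$-bundle. A $Z'$-torsor over $\Q$ has a \emph{weight}, namely the homomorphism $\mu\to Z'$ through which the inertia acts on it. We write such homomorphisms additively.

\begin{theoremalpha}[see Section \ref{S:stacks}]\label{T:C}
Every isomorphism $F:\X\to\X'$ induces isomorphisms $\varphi:X\to X'$ and $\beta:Z\to Z'$, and its group of $2$-automorphisms is $Z'$. Given $\varphi$ and $\beta$, the isomorphism classes of the $F$ inducing them are in bijection with those of the $Z'$-torsors over $\Q$ of weight $\iota'\rho-\beta\iota$.

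If $G$ is semisimple or $\delta=0$, such torsors exist exactly when $\beta\iota=\iota'\rho$. In these cases the automorphism $2$-group fits in an exact sequence
\[
0\to H^1(\X^{\rig},Z)\to\pi_0\mathbf{Aut}(\X)\to
\{(\varphi,\beta)\in\Aut(X)\times\Aut(Z)\mid\beta\iota=\iota\rho\}\to1.
\]
\end{theoremalpha}

These results settle the Torelli problem for the structure group.

\begin{theoremalpha}[see Section \ref{S:explicit}]\label{T:D}
The following facts hold.
\begin{enumerate}[(i)]
\item If $\BG_G(C)\cong\BG_{G'}(C')$, then $C\cong C'$ and $G\cong G'$.
\item If $X\cong X'$, then $C\cong C'$ and $\op{Lie}G\cong\op{Lie}G'$. If moreover $\Aut(C)=\{1\}$ and $\op{End}(J)=\bbZ$, then $G\cong G'$.
\item Let $p\geq7$ be a prime and let $C$ be the curve $y^2=x^p-1$. The groups $\op{GL}_p$ and $\op{GL}_p/\{\pm1\}$ are not isomorphic, but their moduli spaces of semistable bundles over $C$ are isomorphic.
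\end{enumerate}
\end{theoremalpha}

Some cases were already known. Kouvidakis and Pantev \cite{KP} computed $\Aut(X)$ for $\op{SL}_n$ and $\op{GL}_n$, and automorphisms of $J$ already appear in their answer. Other proofs for $\op{SL}_n$ are due to Hwang and Ramanan \cite{HR} and to Biswas, G\'omez and Mu\~noz \cite{BGM1}. The symplectic groups are treated in \cite{BGM2}, the types $F_4$ and $E_6$ in \cite{AS}, and all almost-simple groups, untwisted and in genus $g\geq4$, in \cite{Fr}. That the untwisted moduli space determines the curve is a theorem of Biswas and Hoffmann \cite{BH1}. For stacks, see \cite{ABGM} on the reconstruction of the curve and \cite{ABG} on vector bundles with fixed determinant. The gerbe $\X\to\X^{\rig}$ is studied in \cite{BH2}.

Here is how Theorem \ref{T:A} is proved. The Albanese map and the fundamental group reduce it to isomorphisms $N\to N'$, and the effective cone reduces it to simple factors. We cannot quote \cite{Fr} for these factors, since they are twisted and their groups may differ. As in \cite{KP,HR,BGM1,Fr}, we pass to the cotangent bundles and obtain an isomorphism of Hitchin bases. We then use the critical \emph{points} of the Hitchin map $h$. They are the Higgs fields $\theta$ that are irregular at some $y\in C$. At a general one, the image of $dh$ is a hyperplane, and this hyperplane determines $y$. Hence the codifferential matches the sets
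\[
\{\theta\in H^0(C,\ad(E)\otimes\omega)\mid\theta(y)\text{ is irregular}\}.
\]
These sets determine the vector bundle $\ad(E)$ and its irregular elements. By a theorem of Dixmier, the irregular elements determine the Lie bracket up to a scalar in rank at least two. In rank one we use the Killing form.

\medskip\noindent\textbf{Further generalizations.} We do not treat parahoric bundles or genus two. In genus two Theorem \ref{T:A} fails as stated, since $X(C,\op{SL}_2,0)\cong\mathbb P^3$.

\medskip\noindent\textbf{Outline of the paper.} Section \ref{S:lie} concerns the irregular elements of a simple Lie algebra. Section \ref{S:moduli} contains the facts we need on the moduli spaces, and Section \ref{S:hitchin} those on the Hitchin fibration. The simply-connected case is proved in Section \ref{S:torelli}. Theorems \ref{T:A} and \ref{T:C} are proved in Sections \ref{S:spaces} and \ref{S:stacks}. In Section \ref{S:explicit} we deduce Corollary \ref{C:B} and Theorem \ref{T:D}.

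\begin{notations}
We work over $\bbC$. Curves are connected, smooth and projective of genus at least $3$, and $\omega$ is the canonical bundle. A $Z$-bundle has degree zero if the line bundles associated with all the characters of $Z$ have degree zero.
\end{notations}

\section{Lie algebras.}\label{S:lie}
Let $\g$ be a simple Lie algebra of rank $r$, with adjoint group $G$, Cartan subalgebra $\tg$ and Killing form $(-,-)$. Choose homogeneous generators $p_1,\dots,p_r$ of $\bbC[\g]^G$, of degrees $2=d_1\leq\dots\leq d_r$. The degree $d_r$ occurs only once. Set $\chi=(p_1,\dots,p_r):\g\to\cg=\bbC^r$. We use two known facts.
\begin{enumerate}[(i)]
\item The differential $d\chi_v$ is surjective if and only if $v$ is regular, and then its kernel is $[\g,v]$; see \cite{Ko}.
\item Up to a non-zero constant, the discriminant $D\in\bbC[\cg]$, that is, the product of all the roots, is monic of degree $r$ in $p_r$; see \cite[Lemma 1.4]{Fr}.
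\end{enumerate}
Let $\g^{\irr}$ be the set of irregular elements. For a root $a$, let $\mathfrak{sl}_2(a)$ be the corresponding subalgebra.

\begin{lem}\label{L:irr}
The set $\g^{\irr}$ is the union of the subvarieties $\overline{G\cdot\ker a}$, where $a$ is a root. Each has codimension three. At a general $s\in\ker a$, the tangent space of $\overline{G\cdot\ker a}$ is $\mathfrak{sl}_2(a)^\perp$, and $\im d\chi_s$ is a hyperplane not containing the last coordinate axis of $\cg$.
\end{lem}
\begin{proof}
Let $v=s+e$ be the Jordan decomposition of an irregular element. After conjugation, the centralizer of $s$ is a standard Levi subalgebra and $e$ is a sum of its positive root vectors. Since $e$ is irregular in this subalgebra, its component along some simple root $a$ of the subalgebra vanishes. Thus $v\in\ker a+\mathfrak u_a$, where $\mathfrak u_a$ is the sum of the positive root spaces other than $\g_a$. A general element of $\ker a+\mathfrak u_a$ is conjugate to its component in $\ker a$. This proves the first assertion.

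The tangent space at a general $s$ is $\ker a+[\g,s]=\mathfrak{sl}_2(a)^\perp$. The gradients of the $p_j$ at $s$ are fixed by the centralizer of $s$, so they lie in $\ker a$. Therefore $\im d\chi_s=d\chi_s(\ker a)$ is the tangent space to a component of $\{D=0\}$ at a general point. By (ii), forgetting $p_r$ defines a finite map from this component onto $\bbC^{r-1}$. This map is generically \'etale, which gives the last assertion.
\end{proof}

\begin{lem}\label{L:linear}
Let $f:\g\to\g'$ be a linear isomorphism between simple Lie algebras. Assume that either $\dim\g>3$ and $f(\g^{\irr})=\g'^{\,\irr}$, or $\dim\g=3$ and $f$ matches the nilpotent cones. Then $f$ is a scalar multiple of an isomorphism of Lie algebras.
\end{lem}
\begin{proof}
We claim that the stabilizer in $\op{GL}(\g)$ of the cone in question has Lie algebra $\bbC\oplus\ad\g$. This is clear if $\dim\g=3$.

Assume $r\geq2$, and let $A$ belong to this Lie algebra. By Lemma \ref{L:irr}, we have $A(\ker a)\subset\mathfrak{sl}_2(a)^\perp$ for every root $a$. So the $\tg$-component of $A|_\tg$ preserves every root hyperplane. It is a scalar $c_\tg$, because the root system is irreducible. Moreover, the $\g_a$-component of $A|_\tg$ vanishes on $\ker a$. The same holds for every Cartan subalgebra. Hence
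\[
Av\in c_vv+[\g,v],\qquad(Av,v)=c_v(v,v)
\]
for every regular semisimple $v$ and some scalar $c_v$.

Since $r\geq2$, the irreducible quadric $(v,v)=0$ contains regular semisimple elements. So the quadratic form $(Av,v)$ vanishes on it, and $c_v$ equals a constant $c$ for general $v$. The linear vector field $A-c$ therefore annihilates $\bbC[\g]^G$. Dixmier \cite{Di} proved that a polynomial vector field with this property has the form $v\mapsto[b(v),v]$, with $b:\g\to\g$ polynomial. Taking linear parts gives $A-c=\ad b(0)$, as claimed.

Conjugation by $f$ now identifies the derived algebras $\ad\g$ and $\ad\g'$ of the two stabilizers. This gives an isomorphism $\rho:\g\to\g'$ such that $\rho^{-1}f$ commutes with $\ad\g$. We conclude by Schur's lemma.
\end{proof}

\section{Moduli of twisted bundles.}\label{S:moduli}
\subsection{The basic decomposition.}
Set $\Y=\BG_{G^{\ad}}^\delta=\prod_i\Y_i$ and $\N=\X(C,\widetilde G,\delta)=\prod_i\N_i$, with moduli spaces $Y=\prod_iY_i$ and $N=\prod_iN_i$. These stacks are smooth with affine diagonal, and the moduli spaces are normal and projective. Let $Y^\circ\subset Y$ be the locus of stable bundles without automorphisms. It is also an open substack of $\Y$. The superscript $\circ$ will denote its inverse image in the other spaces and stacks.

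\begin{prop}\label{P:facts}
The following facts hold.
\begin{enumerate}[(i)]
\item The open substack $Y^\circ\subset\Y$ is big.
\item The stack of all torsors under $P\times^{G^{\ad}}\widetilde G$ is connected, so it equals $\N$. It is simply-connected, and $\Pic(\N_i)\cong\bbZ$.
\item The open subset $N^\circ\subset N$ is smooth and big. Every big open subset $U\subset N^\circ$ is simply-connected, and every morphism from $U$ to an abelian variety is constant.
\end{enumerate}
\end{prop}
\begin{proof}
For (i), see \cite[Theorem II.6]{Fa} and \cite[\S2]{BH2}. By \cite{AB}, the homotopy type of the stack in (ii) is computed by gauge theory. Since $\widetilde G$ is $2$-connected, there is a single topological type and its gauge group is connected. For the Picard group, see \cite{BLS} and \cite[\S4]{BH3}.

A divisor of $N$ is Cartier at its generic point, so its inverse image in $\N$ contains a divisor. Thus $N^\circ$ is big by (i). The inverse image of $U$ in $\N$ is big, hence simply-connected. It is a gerbe over $U$, so $U$ is simply-connected too. A morphism from $U$ to an abelian variety lifts to a holomorphic map to a vector space. This map extends to the normal projective variety $N$, so it is constant.
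\end{proof}

The obstruction to lifting a point of $\Y$ to $\N$ lies in $H^2(C,\mu)$. It is locally constant and vanishes at $P$. Hence $\N\to\Y$ is a torsor under the group stack $\BG_\mu$. Its extension along $\iota$ to the group stack of $Z$-bundles of degree zero is open and closed in the stack of torsors under $P\times^{G^{\ad}}G$. Since $Z=Z^0\iota(\mu)$, we have
\begin{equation}\label{E:H}
H=H^0+u(\Gamma).
\end{equation}
So this extension is connected, and it equals $\X$. Passing to rigidifications and to moduli spaces, we get
\[
\X^{\rig}=\N^{\rig}\times^\Gamma H,\qquad X=N\times^\Gamma H,
\]
where $\N^{\rig}\to\Y$ is a $\Gamma$-torsor. In particular, $X^\circ\to Y^\circ$ is an $H$-torsor.

If $P_1$ is another point of $\Y$, a lift of $P_1$ to $\N$ identifies the stacks defined by $P$ and by $P_1$, compatibly with the central actions. For the same reason, a tautological datum $\psi$ defines an isomorphism
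\[
\psi:\Y\to\Y',\qquad(E_i)_i\longmapsto(\rho_i(\sigma_{i*}E_i))_{w(i)},
\]
with a $\psi_*$-equivariant lift $\widetilde\ps:\N\to\N'$. There are finitely many tautological data.

\subsection{Global generation.}
The next lemma is \cite[Lemma 7.3]{Fr} when $g\geq4$. To include genus three we use a first-order deformation of a split bundle.

\begin{lem}\label{L:gg}
Let $G$ be simple and adjoint. For a general $E\in\Y$, the bundle $\ad(E)\otimes\omega$ is globally generated.
\end{lem}
\begin{proof}
By Serre duality, we need $H^0(\ad(E)(y))=0$ for all $y\in C$. The condition is open on the irreducible stack $\Y$, so one example is enough.

Represent $\delta$ by a cocharacter of a maximal torus $T$ which is zero or minuscule. Let $E_0$ be induced by a general $T$-bundle of this degree. Then
\[
\ad(E_0)=(\tg\otimes\oo_C)\oplus\bigoplus_aL_a,\qquad\deg L_a\in\{-1,0,1\}.
\]
Each $L_a$ is general of its degree, and non-proportional roots give general pairs of line bundles. If $\deg L_a\leq0$, then $H^0(L_a(y))=0$ for every $y$, because $g\geq3$. If $\deg L_a=1$, this vanishing fails for finitely many $y$ only, and there $h^0(L_a(y))=1$. These finite sets are disjoint for distinct roots.

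Let $e=(e_a)\in\bigoplus_aH^1(L_a)$ be general. Bracket with $e$, followed by a projection, defines
\[
b_y:H^0(\ad(E_0)(y))\longrightarrow
\big(\tg\otimes H^1(\oo_C(y))\big)\oplus\bigoplus_{\deg L_a\leq0}H^1(L_a(y)).
\]
We claim that $b_y$ is injective for every $y$. An element of the source is $t+s$, where $t\in\tg$ and $s\in H^0(L_a(y))$ for at most one root $a$. Its first component is a non-zero multiple of $a^\vee\otimes se_{-a}$. If $s\neq0$, then $s$ maps $H^1(L_{-a})$ onto $H^1(\oo_C(y))\neq0$. Only finitely many pairs $(a,y)$ are involved, so $se_{-a}\neq0$. Hence $\ker b_y\subset\tg$.

The other components of $b_y(t)$ are $\pm a(t)e_a$. The kernel of $H^1(L_a)\to H^1(L_a(y))$ is a line. If $\deg L_a=-1$, these lines sweep out at most a surface in a space of dimension $g\geq3$, and $e_a$ avoids them. If $\deg L_a=0$, the pairs $(e_a,e_{-a})$ that are both killed at the same point form a set of dimension at most $3<2g-2$. Thus $b_y(t)=0$ forces $a(t)=0$ for every root, which proves the claim.

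Choose a deformation $E_\varepsilon$ of $E_0$ with Kodaira--Spencer class $e$, and fix $y_0\in C$. Near $(0,y_0)$, the cohomology of $\ad(E_\varepsilon)(y)$ is computed by a matrix
\[
M(\varepsilon,y):H^0(\ad(E_0)(y_0))\to H^1(\ad(E_0)(y_0)),\qquad M(0,y_0)=0.
\]
We may assume that $M(0,y)$ is the direct sum of the analogous matrices for the summands of $\ad(E_0)$. For the summands of degree at most zero, $h^0$ is constant in $y$, so their matrices vanish. The corresponding rows of $M$ are therefore divisible by $\varepsilon$, and the quotient takes the value $b_{y_0}$ at $(0,y_0)$. So $M$ is injective near $(0,y_0)$ whenever $\varepsilon\neq0$. By compactness of $C$, the bundle $E_\varepsilon$ has the required property for small $\varepsilon\neq0$.
\end{proof}

\section{The critical locus of the Hitchin fibration.}\label{S:hitchin}
In this section $G^{\ad}$ is simple with Lie algebra $\g$, and $n=\dim N$. The cotangent space of $N^\circ$ at $E$ is $H^0(\ad(E)\otimes\omega)$. The Hitchin map is
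\[
h:T^*N^\circ\longrightarrow\AG=\bigoplus_{j=1}^r\AG_j,\qquad
(E,\theta)\longmapsto\chi(\theta),
\]
where $\AG_j=H^0(\omega^{d_j})$ and $\dim\AG=n$. It factors through the \'etale cover $T^*N^\circ\to T^*Y^\circ$. It is flat \cite[Proposition 2.2]{Fr}. Its image is then open, is stable under scaling and contains $0$, so $h$ is surjective.

Let $\AG^\heartsuit$ be the open set of sections $q$ with $D(q)\neq0$. Since $D$ is monic in $p_r$, the complement of $\AG^\heartsuit$ has finite fibers over $\bigoplus_{j<r}\AG_j$. Hence
\begin{equation}\label{E:heart}
\op{codim}(\AG\setminus\AG^\heartsuit)\geq\dim\AG_r\geq6.
\end{equation}
We will use that the everywhere regular Higgs fields are dense in each fiber over $\AG^\heartsuit$. See \cite[\S4.16]{Ng} and, for the canonical bundle, the proof of \cite[Corollary 2.17]{Fr}.

The critical points of $h$ are studied in \cite{Hi} for rank two bundles. We need the following description.

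\begin{lem}\label{L:dh}
For every $(E,\theta)$ and every $y\in C$,
\begin{equation}\label{E:dh}
\im dh_{(E,\theta)}\subset\{\dot q\in\AG\mid\dot q(y)\in\im d\chi_{\theta(y)}\}.
\end{equation}
The differential $dh_{(E,\theta)}$ is surjective if and only if $\theta$ is everywhere regular.
\end{lem}
\begin{proof}
The tangent space at $(E,\theta)$ is the first hypercohomology of the complex $[\theta,-]:\ad(E)\to\ad(E)\otimes\omega$. Since $C$ is a curve, it maps onto $H^0(\op{coker}[\theta,-])$. The differential of $h$ is the composition of this surjection with the map on sections induced by
\[
d\chi_\theta:\op{coker}[\theta,-]\longrightarrow\bigoplus_j\omega^{d_j}.
\]
This gives \eqref{E:dh}. If $\theta$ is everywhere regular, then $d\chi_\theta$ is an isomorphism. If $\theta(y)$ is irregular, the right-hand side of \eqref{E:dh} is a proper subspace, because the $\omega^{d_j}$ are globally generated.
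\end{proof}

\begin{lem}\label{L:functions}
We have $\oo(T^*N^\circ)=h^*\oo(\AG)$.
\end{lem}
\begin{proof}
The ring $S=\oo(T^*N^\circ)$ is a normal domain. By \cite[Lemma 4.1]{Fr}, we have $S^\Gamma=\oo(T^*Y^\circ)=\oo(\AG)$. So $\op{Spec}S\to\AG$ is a finite Galois cover. By \eqref{E:heart}, the generic point of any prime divisor of $\AG$ lies in $\AG^\heartsuit$. Hence $h$ is smooth at some point above it. The cover is then unramified at one prime above this divisor, and so at all of them. By purity it is \'etale, hence trivial.
\end{proof}

Let $U\subset N^\circ$ be a non-empty open subset over which $\ad(E)\otimes\omega$ is globally generated. For an irreducible component $\mathfrak s$ of $\g^{\irr}$, set
\[
R_{\mathfrak s}=\{(E,\theta,y)\in T^*U\times C\mid\theta(y)\in\mathfrak s\}.
\]
This is well defined because $\mathfrak s$ is an invariant cone. By Lemma \ref{L:irr}, it is irreducible of dimension $2n-2$.

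\begin{prop}\label{P:critical}
For a general $(E,\theta,y)\in R_{\mathfrak s}$, the image of $dh_{(E,\theta)}$ is a hyperplane in $\AG$. Its intersection with $\AG_r$ is $H^0(\omega^{d_r}(-y))$.
\end{prop}
\begin{proof}
The image of $R_{\mathfrak s}$ in $T^*U$ has codimension at most three. By flatness and \eqref{E:heart}, its general point lies over $\AG^\heartsuit$. There $\theta$ is irregular at finitely many points only, so this image has dimension $2n-2$. It meets each fiber over $\AG^\heartsuit$ in dimension at most $n-1$, by density of the regular fields. Thus $\dim h(R_{\mathfrak s})\geq n-1$, and $dh$ has rank at least $n-1$ at a general point of $R_{\mathfrak s}$.

At such a point, $\theta(y)$ is conjugate to a general element of a root hyperplane. By Lemma \ref{L:irr}, the right-hand side of \eqref{E:dh} is a hyperplane meeting $\AG_r$ in $H^0(\omega^{d_r}(-y))$. So \eqref{E:dh} is an equality.
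\end{proof}

\section{Torelli Theorem for simply-connected groups.}\label{S:torelli}
\begin{teo}\label{T:simple}
Assume that $G^{\ad}$ and $G'^{\,\ad}$ are simple. Then every isomorphism $\phi:N\to N'$ covers the map $Y\to Y'$ defined by a unique tautological datum.
\end{teo}
\begin{proof}
\underline{First Step: the curve.} Let $\Psi:T^*N^\circ\dashrightarrow T^*N'^\circ$ be the map induced by $\phi$. It is an isomorphism between big open subsets. By Lemma \ref{L:functions}, there is an isomorphism $\Phi:\AG\to\AG'$ such that $h'\Psi=\Phi h$. It is equivariant for the scaling actions, which have weight $d_j$ on $\AG_j$. In particular, the highest weights agree; call them $d$. Comparing weights, we find a linear isomorphism $\Lambda:H^0(\omega^d)\to H^0(\omega'^d)$ with
\[
\Phi(q+b)=\Phi(q)+\Lambda(b)\qquad\text{for all }q\in\AG,\ b\in H^0(\omega^d).
\]

By Lemma \ref{L:gg}, we can choose $U\subset N^\circ$ so that both $U$ and $\phi(U)\subset N'^\circ$ are as in Proposition \ref{P:critical}. Take a general $(E,\theta,y)\in R_{\mathfrak s}$ and set $(E',\theta')=\Psi(E,\theta)$. The image of $dh'$ at $(E',\theta')$ is a hyperplane, which meets $H^0(\omega'^d)$ in $\Lambda H^0(\omega^d(-y))$. By Lemma \ref{L:dh}, the field $\theta'$ is irregular at some point $y'$. The inclusion \eqref{E:dh} at $y'$ must be an equality. So the hyperplane contains $H^0(\omega'^d(-y'))$, and
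\[
\Lambda H^0(\omega^d(-y))=H^0(\omega'^d(-y')).
\]
The bundles $\omega^d$ and $\omega'^d$ are very ample. Hence $\Lambda$ identifies the two pluricanonical curves. We obtain an isomorphism $\sigma:C\to C'$, depending only on $\Lambda$, with $y'=\sigma(y)$.

\underline{Second Step: the adjoint bundle.} We have shown that $\theta'$ is irregular at $\sigma(y)$ for a general point of each $R_{\mathfrak s}$. This condition is closed, and the same argument applies to $\phi^{-1}$. Therefore, for every $(E,\theta,y)\in T^*U\times C$,
\begin{equation}\label{E:iff}
\theta(y)\text{ is irregular}\iff\theta'(\sigma(y))\text{ is irregular}.
\end{equation}
Fix $E\in U$, and let $\ev_y$ be the evaluation of Higgs fields at $y$. The vectors whose translations preserve the cone $\g^{\irr}$ form a proper invariant subspace of $\g$, which must be zero. So $\ker\ev_y$ is the space of translations preserving $\ev_y^{-1}(\g^{\irr})$. By \eqref{E:iff}, the linear map $\Psi_E$ sends $\ker\ev_y$ onto $\ker\ev_{\sigma(y)}$ for all $y$. It thus induces an isomorphism of vector bundles
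\[
f:\ad(E)\longrightarrow\sigma^*\ad(E')
\]
which matches the irregular elements in each fiber. If $\dim\g=3$, then $\Phi=\Lambda$, and $\theta(y)$ is nilpotent exactly when $h(E,\theta)$ vanishes at $y$. In this case $f$ also matches the nilpotent cones.

By Lemma \ref{L:linear}, there are non-zero scalars $c(y)$ with $[f_yv_1,f_yv_2]=c(y)f_y[v_1,v_2]$ for all $v_1,v_2$. This identity shows that $c$ is a regular function on $C$, hence a constant. So $c^{-1}f$ is an isomorphism of Lie algebra bundles. Its outer class $\rho$ is constant along $C$. Hence the image of $E'$ in $Y'$ is $\rho(\sigma_*E)$. There are finitely many outer classes, so one of them works on a dense subset of $N$, and then everywhere.

\underline{Third Step: uniqueness.} Suppose that a tautological datum $(\sigma,\rho)$ acts trivially on $Y$. A general $E$ then carries an automorphism $\vartheta$ of $\ad(E)$, covering $\sigma$ and of outer class $\rho$, which acts trivially on $T_E^*Y=H^0(\ad(E)\otimes\omega)$. As $E$ and $\theta$ vary, the sections $(\theta,\theta)$ span $H^0(\omega^2)$. So $\sigma$ is the identity. By Lemma \ref{L:gg}, so is $\vartheta$, and $\rho$ is inner.
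\end{proof}

\begin{cor}\label{C:product}
Let $G$ and $G'$ be arbitrary. Every isomorphism between big open subsets of $N$ and $N'$ covers the map $Y\to Y'$ defined by a unique tautological datum.
\end{cor}
\begin{proof}
The class group $\op{Cl}(N_i)=\Pic(N_i^\circ)$ embeds in $\Pic(\N_i)\cong\bbZ$. A smooth compactification of $N_i^\circ$ is simply-connected, so its Picard variety is trivial. Hence $\op{Cl}(N)=\bigoplus_i\op{Cl}(N_i)$. Restricting to the factors, we see that the effective cone is spanned by the pull-backs of ample classes on the $N_i$. The section ring of the $i$-th extremal ray defines the projection $N\to N_i$.

An isomorphism between big open subsets preserves class groups, effective cones and section rings. It is therefore a product of isomorphisms $N_i\to N'_{w(i)}$ for a unique bijection $w$. We apply Theorem \ref{T:simple} to each of them.
\end{proof}

\section{The isomorphisms of the moduli spaces.}\label{S:spaces}
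\begin{teo}\label{T:spaces}
Let $\varphi:W\to W'$ be an isomorphism between big open subsets of $X$ and $X'$. There are a unique compatible pair $(\psi,\alpha)$ and a unique $t\in H'$ such that $\varphi$ is given by \eqref{E:form}. For all such data, this formula defines isomorphisms $X\to X'$ and $\X^{\rig}\to\X'^{\,\rig}$.
\end{teo}
\begin{proof}
The last assertion follows from the equivariance of $\widetilde\psi$. For the others, we may assume $W\subset X^\circ$ and $W'\subset X'^\circ$.

\underline{First Step: the datum $\psi$.} By \eqref{E:H}, the quotient $B=H/u(\Gamma)$ is an abelian variety. The projection $X\to B$ has fibers $N/\ker u$. For $z\in H$, let $U_z\subset N^\circ$ be the inverse image of $W$ under $E\mapsto[E,z]$. It is big if $z$ is general. By Proposition \ref{P:facts}(iii), it is then the universal cover of a fiber of $W\to B$, and $\varphi$ sends this fiber into a fiber of $W'\to B'$. The same holds for $\varphi^{-1}$.

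So $\varphi$ identifies general fibers, and it lifts to isomorphisms $U_z\to U'_{z'}$ between their universal covers. By Corollary \ref{C:product}, the restriction of $\varphi$ to a general fiber covers a tautological map $Y\to Y'$. There are finitely many of these. Hence a single $\psi$ works on a dense subset of $W$, and then on all of $W$. It is unique by the same corollary.

\underline{Second Step: the data $\alpha$ and $t$.} Since $X'^\circ\to Y'^\circ$ is an $H'$-torsor, there is a unique rational map $f:N^\circ\times H\dashrightarrow H'$ with
\[
\varphi[E,z]=[\widetilde\psi(E),f(E,z)].
\]
A rational map from a smooth variety to an abelian variety is everywhere defined, so $f$ is a morphism. By Proposition \ref{P:facts}(iii), it does not depend on $E$. Write $f(z)=\alpha(z)+t$ with $\alpha(0)=0$. As $\varphi$ is well defined on the quotient by $\Gamma$, we have
\[
\alpha(z+u(\gamma))=\alpha(z)+u'(\psi_*\gamma).
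\]
The restriction of $\alpha$ to the abelian variety $H^0$ is a homomorphism. By \eqref{E:H} and the last identity, $\alpha$ is a homomorphism on $H$ and $\alpha u=u'\psi_*$. The same argument for $\varphi^{-1}$ shows that $\alpha$ is invertible.
\end{proof}

\section{The isomorphisms of the moduli stacks.}\label{S:stacks}
For $x\in C$, let $q_x\in H^2(\Y,\mu)$ be the obstruction to lifting to $\widetilde G$ the fiber at $x$ of the universal bundle. It is the restriction of a class on $\Y\times C$. Since $C$ is connected and $\mu$ is finite, it does not depend on $x$, and we call it $q$. This applies to each simple factor separately. Hence
\begin{equation}\label{E:q}
\psi^*q'=\rho_*q
\end{equation}
for every tautological datum, even if the $\sigma_i$ are different.

We also write $q$ for the pull-back to $\X^{\rig}$, which is the class of $\Q$. Trivialize $P$ at $x$. Taking the fiber at $x$ maps $\X$ to the gerbe over $\X^{\rig}$ of liftings to $G$. A morphism of $Z$-gerbes is an isomorphism. So the class of $\X\to\X^{\rig}$ is $\iota_*q$.

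\begin{proof}[Proof of Theorem \ref{T:C}]
Let $F:\X\to\X'$ be an isomorphism. The open substack $\mathcal W=\X^\circ\cap F^{-1}(\X'^\circ)$ is big. It is a $Z$-gerbe over a big open subset $W\subset X^\circ$. So $F$ induces an isomorphism between big open subsets of $X$ and $X'$. By Theorem \ref{T:spaces}, this extends to $\varphi:X\to X'$ and to $\varphi^{\rig}:\X^{\rig}\to\X'^{\,\rig}$. On the stabilizers of $\mathcal W$, the map $F$ induces an isomorphism $\beta:Z\to Z'$. It is constant because these groups are diagonalizable. The $2$-automorphisms of $F|_{\mathcal W}$ are the morphisms $W\to Z'$, which are constant.

Conversely, fix $\varphi$ and $\beta$. The isomorphisms of gerbes over $\varphi^{\rig}$ acting by $\beta$ on the bands are the trivializations of the difference of the two $Z'$-gerbes. By \eqref{E:q}, the class of this difference is
\[
\iota'_*\rho_*q-\beta_*\iota_*q=\kappa_*q,\qquad\text{where }\kappa=\iota'\rho-\beta\iota.
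\]
The trivializations of $\kappa_*\Q$ are the $Z'$-torsors over $\Q$ of weight $\kappa$. The same description holds over $W$.

Line bundles on a smooth stack, and isomorphisms between them, extend uniquely from a big open substack. The same is therefore true for $Z'$-torsors. So $F|_{\mathcal W}$ is the restriction of an essentially unique isomorphism $F_1$ over $\varphi^{\rig}$. The stack $\X$ is normal and $\X'$ has affine diagonal. Hence $2$-isomorphisms extend uniquely from $\mathcal W$ to $\X$, and $F\cong F_1$. This proves the first part of the theorem.

Assume now that a torsor of weight $\kappa$ exists, and let $\lambda$ be a character of $Z'$. Pulling back along $\N\to\Q$ and restricting to a factor, we get a line bundle on $\N_i$ on which $\mu_i$ acts by $\lambda\kappa$. If $G$ is semisimple, this line bundle is torsion, hence trivial by Proposition \ref{P:facts}(ii). If $\delta=0$, the character $\lambda\kappa|_{\mu_i}$ extends to the automorphism group $\widetilde G_i$ of the trivial bundle, so it is trivial. In both cases $\kappa=0$. Finally, torsors of weight zero are the same as torsors over $\X^{\rig}$. This gives the exact sequence.
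\end{proof}

\begin{rmk}
If $G$ is semisimple, then $X=N/\ker u$ and $\ker u=H^1(C,\pi_1(G))$. Hence $H^1(\X^{\rig},Z)=\op{Hom}(H^1(C,\pi_1(G)),Z)$.

For general $G$ and $\delta$, the equality $\beta\iota=\iota\rho$ can fail. Take $G=\op{GL}_n$ with $n\geq3$ and $\gcd(n,\delta)\leq2$. The determinant of cohomology and the determinant of the fiber at $x$ have weights $\delta+n(1-g)$ and $n$ for the scalars. A suitable combination of them is a line bundle on $\X$ of weight $-2$. Tensoring the universal bundle by it gives an automorphism with $\varphi=\op{Id}$ and $\beta=-1$.
\end{rmk}

\section{Explicit descriptions.}\label{S:explicit}
Let $Z_c$ be the maximal compact subgroup of $Z$. A $Z$-bundle of degree zero has a unique flat unitary structure. Thus
\[
H=H^1(C,\bbZ)\otimes Z_c,\qquad\Gamma=H^1(C,\bbZ)\otimes\mu,\qquad u=1\otimes\iota.
\]
By \eqref{E:group}, an isomorphism $G\to G'$, up to inner automorphisms, is the same as a collection $(w,(\rho_i),\beta)$ with $\beta:Z\to Z'$ an isomorphism and $\beta\iota=\iota'\rho$.

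\begin{prop}\label{P:general}
Assume $C'=C$, $\Aut(C)=\{1\}$ and $\op{End}(J)=\bbZ$. Then the compatible pairs are in bijection with the outer classes of isomorphisms $G\to G'$ sending $\delta$ to $\delta'$.
\end{prop}
\begin{proof}
Such an isomorphism gives a compatible pair with $\alpha=1\otimes\beta$. Conversely, let $(\psi,\alpha)$ be compatible. Since $\op{End}(J)=\bbZ$, the restriction of $\alpha$ to $H^0$ is $1\otimes\beta^0$ for an isomorphism $\beta^0:Z^0\to Z'^0$. Since $\Aut(C)=\{1\}$, we have $\alpha(e\otimes\iota(m))=e\otimes\iota'\rho(m)$ for $e\in H^1(C,\bbZ)$ and $m\in\mu$. Now $Z_c=Z_c^0\iota(\mu)$. Taking $e$ primitive, we see that the two formulas define a single homomorphism $\beta:Z_c\to Z'_c$ with $\alpha=1\otimes\beta$. It is an isomorphism and satisfies $\beta\iota=\iota'\rho$. We conclude by complexifying it.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:B}]
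The first two assertions follow from Theorem \ref{T:spaces} and Proposition \ref{P:general}.

If $G$ is semisimple, then $u$ is surjective. So a compatible pair is the same as a datum $\psi$ such that $\psi_*$ preserves $H^1(C,\bbZ)\otimes\ker\iota$. For $G$ almost-simple, this says that $\rho$ preserves $\ker\iota$. For $\op{SL}_n\times\op{SL}_n$, there is no condition. For $\op{SO}_4$, the subgroup to be preserved is the diagonal of $J[2]^2$.

For $\op{GL}_n$, the map $u$ is the inclusion $J[n]\subset J$, and the outer automorphism acts on $\mu$ by inversion. This gives the last row.
\end{proof}

For example, on a hyperelliptic curve one can apply the involution to only one of the two factors of $\op{SO}_4$.

\begin{proof}[Proof of Theorem \ref{T:D}]
\fbox{(ii)} Since $G$ is non-abelian, a compatible pair contains an isomorphism $C\to C'$. It also gives $G^{\ad}\cong G'^{\,\ad}$ and $\dim H=\dim H'$, whence $\dim Z=\dim Z'$. The last assertion follows from Proposition \ref{P:general}.

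\noindent\fbox{(i)} The isomorphism sends the neutral component $\X(C,G,0)$ onto some $\X(C',G',\delta')$. By Theorem \ref{T:C}, we obtain a tautological datum and an isomorphism $\beta$ with $\beta\iota=\iota'\rho$. Hence $C\cong C'$ and $G\cong G'$.

\noindent\fbox{(iii)} The curve has genus $(p-1)/2\geq3$. Both groups have $\widetilde G=\op{SL}_p$ and center $\mathbb G_m$. For $G=\op{GL}_p$ the map $\iota$ is the inclusion of the $p$-th roots of unity, and for $G'=\op{GL}_p/\{\pm1\}$ we have $\iota'=2\iota$. An isomorphism $G\cong G'$ would give $2\equiv\pm1\pmod p$, which is false.

The automorphism of order $p$ of $C$ has a rational quotient, so it makes $\bbZ[\zeta_p]$ act on $J$. The element $\alpha=(1+\zeta_p)^p$ is a unit, and
\[
\alpha\equiv1+\zeta_p^p=2\pmod p.
\]
Thus $\alpha u=u'$, and $(\op{Id},\alpha)$ is a compatible pair. By Theorem \ref{T:spaces}, we get $X(C,G,\delta)\cong X(C,G',\delta)$ for every $\delta\in\bbZ/p\bbZ$. The fundamental groups of $G$ and $G'$ are infinite cyclic and map onto $\bbZ/p\bbZ$. So each of the two moduli spaces has a countable infinity of components of each type $\delta$, and they are isomorphic.
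\end{proof}

\begin{thebibliography}{99}
\bibitem{ABG} D.~Alfaya, I.~Biswas and T.~L. G\'omez. Isomorphisms between moduli stacks of vector bundles with fixed determinant. Preprint.
\bibitem{ABGM} D.~Alfaya, I.~Biswas, T.~L. G\'omez and S.~Mukhopadhyay. Torelli theorem for moduli stacks of vector bundles and principal $G$-bundles. \emph{J. Geom. Phys.}, 207, 2025.
\bibitem{AS} \'A.~Ant\'on-Sancho. The group of automorphisms of the moduli space of principal bundles with structure group $F_4$ and $E_6$. \emph{Rev. Un. Mat. Argentina}, 59, 2018.
\bibitem{AB} M.~F. Atiyah and R.~Bott. The Yang--Mills equations over Riemann surfaces. \emph{Philos. Trans. Roy. Soc. London Ser. A}, 308, 1983.
\bibitem{BLS} A.~Beauville, Y.~Laszlo and C.~Sorger. The Picard group of the moduli of $G$-bundles on a curve. \emph{Compositio Math.}, 112, 1998.
\bibitem{BGM1} I.~Biswas, T.~L. G\'omez and V.~Mu\~noz. Automorphisms of moduli spaces of vector bundles over a curve. \emph{Expo. Math.}, 31, 2013.
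\bibitem{BGM2} I.~Biswas, T.~L. G\'omez and V.~Mu\~noz. Automorphisms of moduli spaces of symplectic bundles. \emph{Internat. J. Math.}, 23, 2012.
\bibitem{BH3} I.~Biswas and N.~Hoffmann. The line bundles on moduli stacks of principal bundles on a curve. \emph{Doc. Math.}, 15, 2010.
\bibitem{BH2} I.~Biswas and N.~Hoffmann. Poincar\'e families of $G$-bundles on a curve. \emph{Math. Ann.}, 352, 2012.
\bibitem{BH1} I.~Biswas and N.~Hoffmann. A Torelli theorem for moduli spaces of principal bundles over a curve. \emph{Ann. Inst. Fourier}, 62, 2012.
\bibitem{Di} J.~Dixmier. Champs de vecteurs adjoints sur les groupes et alg\`ebres de Lie semi-simples. \emph{J. Reine Angew. Math.}, 309, 1979.
\bibitem{Fa} G.~Faltings. Stable $G$-bundles and projective connections. \emph{J. Algebraic Geom.}, 2, 1993.
\bibitem{Fr} R.~Fringuelli. Automorphisms of moduli spaces of principal bundles over a smooth curve. arXiv:2112.08750.
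\bibitem{Hi} N.~Hitchin. Critical loci for Higgs bundles. \emph{Comm. Math. Phys.}, 366, 2019.
\bibitem{HR} J.-M. Hwang and S.~Ramanan. Hecke curves and Hitchin discriminant. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 37, 2004.
\bibitem{Ko} B.~Kostant. Lie group representations on polynomial rings. \emph{Amer. J. Math.}, 85, 1963.
\bibitem{KP} A.~Kouvidakis and T.~Pantev. The automorphism group of the moduli space of semistable vector bundles. \emph{Math. Ann.}, 302, 1995.
\bibitem{Ng} B.~C. Ng\^o. Le lemme fondamental pour les alg\`ebres de Lie. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 111, 2010.
\end{thebibliography}
\end{document}
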